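# Average best m-term approximation: sharp estimates for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vybíral introduced a family of measures $\theta_{p,\beta}$, $\beta>-1$, on the $\ell_p^n$ sphere. He proved that for $\beta=p/n-1$ the average best $m$-term error in $\ell_\infty$ decays exponentially in $m$. We determine the order of every moment of the best $m$-term error in $\ell_q$, simultaneously for all $n,m,\beta$ and $0<p\le q\le\infty$ with $p$ finite. For his choice of $\beta$ we also obtain optimal constants and exact asymptotics. Finally, we settle the questions he left open on the surface measure and on tail bounds for $m>0$.

## 1. Setting and previous results

Throughout, $n\ge2$, $0\le m\le n-1$, $0<p<\infty$, $p\le q\le\infty$ and $\beta>-1$. Write $x_1^*\ge\dots\ge x_n^*$ for the rearrangement of $x\in\mathbb R^n_+$. The best $m$-term error and its average with respect to a measure $\mu$ on $\Delta_p^n=\{x\in\mathbb R_+^n:\|x\|_p=1\}$ are
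$$\sigma_m(x)_q=\|(x^*_{m+1},\dots,x_n^*)\|_q,\qquad \sigma_m^{p,q}(\mu)=\int\sigma_m(x)_q\,d\mu(x).$$
Let $\mu_p$ and $\varrho_p$ be the normalized cone and surface measures on $\Delta_p^n$. Let $\theta_{p,\beta}$ be the probability measure with $\mu_p$-density proportional to $\prod_i x_i^\beta$. Subscripts on $\asymp$ and $C$ list the parameters on which constants may depend, and $\gamma$ is Euler's constant.

The two bounds in the main theorem of Vybíral [V, §4] amount to
$$\sigma_m^{p,\infty}(\theta_{p,p/n-1})\asymp_p\prod_{j=1}^m\frac{n-j}{n-j+n/p}.\tag{1}$$
For the cone measure he found the order when $q=\infty$ and $m\le\varepsilon_pn$, and when $m=0$ and $q$ is fixed. For the surface measure he proved upper bounds for $m=0$. He left two problems open:

- to extend the tail estimates of Schechtman and Zinn [SZ] from $m=0$ to $m>0$ [V, Remark 1(i)];
- for the surface measure, to remove a logarithmic factor when $q<\infty$ and to treat $m>0$ [V, Remark 3(ii)].

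If $X\sim\theta_{p,\beta}$, then $D=(X_i^p)_i$ is a symmetric Dirichlet vector with parameter $a=(\beta+1)/p$. The other relevant results known to me are as follows.

- If $n\to\infty$ and $na\to\alpha>0$, the ranked coordinates of $D$ converge to the Poisson–Dirichlet law (Kingman [K]). Together with the moment formulas of Shepp and Lloyd [SL], this identifies the limit of the left side of (1) for fixed $m$. Limit laws for $D_1^*$ with varying $a$ are in [BDM].
- Telgarsky [T] proved the one-sided bound $\mathbb P(D^*_{m+1}\ge\varepsilon)\le\varepsilon^{-na}e^{-(m+1)/3}+e^{-4(m+1)/9}$. Yang and Dunson [YD] used stick-breaking to bound $\sum_{i>m}D_i^*$ from above when $a=\alpha n^{-c}$, $c>1$.
- Latała and Strzelecka [LS] found the order of the mean of each order statistic of an unconditional log-concave vector. This covers $\sigma_m^{p,\infty}(\mu_p)$ for $p\ge1$.
- Naor and Romik [NR] compared $\varrho_p$ with $\mu_p$ for $p\ge1$.

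None of these gives two-sided estimates that are uniform in $\beta$, $m$ and $q$.

## 2. New results

Put
$$a=\frac{\beta+1}p,\quad b=\frac a{1+a},\quad r=\frac qp,\quad k=m+1,\quad \nu=n-k,\quad\lambda=\nu b,$$
with $1/r=0$ when $q=\infty$. For $s>0$ define
$$P_m(s)=\prod_{j=1}^m\frac{(n-j)a}{(n-j)a+s},\qquad M=\frac{s}{\log(1+s/\lambda)},\qquad J=1+\min\{\nu,M\},$$
where $M=0$ if $\lambda=0$. For $x\ge1$ define
$$\Phi(x)=x^{1/r}\Big(a+\min\{r,\log(e+x/k)\}\Big)+\frac sk\min\{x,k\}^{1/r}.$$

**Theorem 1 (all parameters and all moments).** There is an absolute constant $C$ such that for all $n,m,p,q,\beta$ and all $s>0$,
$$C^{-1-s}P_m(s)\Big(\frac{\Phi(J)}{1+na+s}\Big)^s\le\int\sigma_m(x)_q^{ps}\,d\theta_{p,\beta}\le C^{1+s}P_m(s)\Big(\frac{\Phi(J)}{1+na+s}\Big)^s.$$

Taking $s=1/p$ determines the width up to an absolute factor when $p\ge1$, and its $p$-th power up to an absolute factor when $p\le1$.

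Since $\lambda\le M\le\lambda+s$, we have $1+\lambda\le J\le1+\lambda+s$. The last term of $\Phi$ is at most $s$. Taking $s=\tau/p$ therefore gives, for every $\tau>0$,
$$\Big(\int\sigma_m(x)_q^\tau\,d\theta_{p,\beta}\Big)^{1/\tau}\asymp_{p,\tau}P_m(\tau/p)^{1/\tau}\,(1+\lambda)^{1/q}\left(\frac{a+\min\{r,\log(e+\lambda/k)\}}{1+na}\right)^{1/p}.\tag{2}$$
Estimate (1) is the case $\tau=1$, $a=1/n$, $q=\infty$.

For the next theorem, let $W_1,\dots,W_\nu$ be independent with density $aw^{a-1}$ on $(0,1)$, and put
$$S=\|(1,W_1,\dots,W_\nu)\|_r,\qquad g=\Gamma(1+a)^{1/a},\qquad \Lambda=\frac{\Gamma(1+na)}{\Gamma(1+na+s)}.$$
With independent standard exponentials $\eta_i$, let $Z_\vartheta=\sum_{i\ge1}e^{-(\eta_1+\dots+\eta_i)/\vartheta}$ be the generalized Dickman variable, and let $Z_0=0$.

**Theorem 2 (exact constants).** Let $s=1/p$ and $\sigma=\sigma_m^{p,q}(\theta_{p,\beta})$.

1. For all parameters, $e^{-\gamma s}\Lambda P_m(s)\le\sigma\le P_m(s)$.
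2. For $m\ge1$,
$$1\le\frac{\sigma}{g^s\Lambda P_m(s)\,\mathbb ES^s}\le1+C_p\frac{1+na}m.$$
3. Fix $p,q$. If $m\to\infty$, $m/n\to\kappa\in[0,1]$ and $na\to\alpha\in[0,\infty)$, then
$$\frac{\sigma}{P_m(1/p)}\longrightarrow \frac{e^{-\gamma/p}\,\Gamma(1+\alpha)}{\Gamma(1+\alpha+1/p)}\;\mathbb E\big(1+Z_{(1-\kappa)\alpha p/q}\big)^{1/q}.$$
The last factor is $1$ when $q=\infty$.

In particular, (1) improves to the following bound, valid for every $q\in[p,\infty]$:
$$\frac{e^{-\gamma/p}}{\Gamma(2+1/p)}\prod_{j=1}^m\frac{n-j}{n-j+n/p}\ \le\ \sigma_m^{p,q}(\theta_{p,p/n-1})\ \le\ \prod_{j=1}^m\frac{n-j}{n-j+n/p}.\tag{3}$$
Both constants in (3) are optimal. The upper bound is attained at $m=0$, $q=p$. The lower bound is asymptotically attained, for each $q$, as $m=n-1\to\infty$. For $q=\infty$, the lower bound is an equality up to a factor $1+O_p(1/m)$, uniformly in $n>m$.

**Theorem 3 (cone and surface measures).** Let $\mu$ be $\mu_p$ or $\varrho_p$. For all $n,m,q$,
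$$\sigma_m^{p,q}(\mu)\asymp_p\Psi:=\frac{(n-m)^{1+1/q}}{n^{1+1/p}}\,\min\Big\{q,\log\frac{en}{m+1}\Big\}^{1/p}.$$
Moreover, if $k=m+1\le n/2$ and $C_p\Psi\le t\le c_pk^{1/q-1/p}$, then
$$\exp\big(-C_p'\,nk^{1-p/q}t^p\big)\le\mu\{x:\sigma_m(x)_q>t\}\le\exp\big(-c_p'\,nk^{1-p/q}t^p\big).$$

This answers both of Vybíral's questions, including the non-convex range $p<1$. The upper restriction on $t$ is natural, since $\sigma_m(x)_q\le k^{1/q-1/p}$ on $\Delta_p^n$.

The main idea is a pointwise comparison, uniform in $a$, of a gamma variable with two explicit variables: a power of a uniform variable and a thinned exponential variable.

## 3. Preliminaries

In Sections 3 and 4, $A\preceq B$ means $A\le C^{1+s}B$ with $C$ absolute.

The digamma function satisfies $\log y-1\le\psi(y)\le\log y$ for $y\ge1$. Integrating gives
$$e^{-2s}(x+s)^s\le\frac{\Gamma(x+s)}{\Gamma(x)}\le(x+s)^s\qquad(x\ge1,\ s>0).\tag{4}$$
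In particular $e^{-2}(1+a)\le g\le1+a$. Convexity of $\log\Gamma$ gives $g\ge e^{-\gamma}$, and $g=e^{-\gamma}(1+O(a))$ as $a\to0$. We also use $(1-b)^{1/a}=(1+a)^{-1/a}\ge1/e$.

### 3.1 The gamma representation

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. Let $Q$ be the quantile function of the Gamma$(a)$ law. Put
$$G_i=Q(U_i),\qquad R_i=U_i^{1/a},\qquad Y_i=\log_+\frac b{1-U_i},\qquad T(y)=\|(y_k^*,\dots,y_n^*)\|_r.$$
Since $U_i^*\sim\mathrm{Beta}(n-i+1,i)$,
$$\Pi_i:=\mathbb E(R_i^*)^s=\prod_{j=0}^{i-1}\frac{(n-j)a}{(n-j)a+s}.$$

The vector $D=G/\sum_i G_i$ is independent of $\sum_i G_i\sim\mathrm{Gamma}(na)$, and $X=(D_i^{1/p})_i$ has law $\theta_{p,\beta}$ [V, Remark 4(iii)]. As $\sigma_m(X)_q^p=T(D)$, homogeneity gives
$$\mathbb E\,\sigma_m(X)_q^{ps}=\frac{\Gamma(na)}{\Gamma(na+s)}\mathbb E\,T(G)^s=\Lambda P_m(s)\,\frac{\mathbb E\,T(G)^s}{\Pi_k}.\tag{5}$$

Given $U_k^*=u$, the $\nu$ smaller values form an independent uniform sample from $(0,u)$. We may therefore realize the $W_j$ so that
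$$R^*_{k+j}=R_k^*W_j^*,\qquad T(R)=R_k^*S,\qquad (W_j)_j\text{ is independent of }U_k^*.\tag{6}$$
Note that $\mathbb EW_j=b$.

Finally, let $N=\#\{i:U_i>1-b\}\sim\mathrm{Bin}(n,b)$. Given $N$, the nonzero $Y_i$ are $N$ independent standard exponentials.

### 3.2 The gamma quantile

**Lemma 4.** We have $Q(u)=g\,u^{1/a}h(u)$, where $h$ is increasing and $1\le h(u)\le e^{Q(u)/(1+a)}$. Moreover,
$$\tfrac18H(u)\le Q(u)\le8H(u),\qquad H(u)=\max\Big\{(1+a)u^{1/a},\ \log_+\frac b{1-u}\Big\}.$$

*Proof.* Let $t=Q(u)$, and let $W$ have density $aw^{a-1}$ on $(0,1)$. A change of variables gives
$$u=\frac{t^a}{\Gamma(1+a)}\,\mathbb Ee^{-tW}.$$
So $h(u)=(\mathbb Ee^{-tW})^{-1/a}$, and the first claim follows from Jensen's inequality.

In particular $t\ge e^{-2}(1+a)u^{1/a}$. A Gamma$(a)$ variable has the law of $WG'$, with $G'\sim\mathrm{Gamma}(1+a)$ independent of $W$. Hence
$$1-u\ge\mathbb P(W>1/e)\,\mathbb P(G'>et)\ge be^{-et}.$$
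This proves $t\ge H(u)/8$.

If $t\le2(1+a)$, the first claim gives $t\le e^2(1+a)u^{1/a}$. If $t>2(1+a)$, then
$$1-u\le\frac at\,e^{-t/2}\int_0^\infty\frac{y^ae^{-y/2}}{\Gamma(1+a)}\,dy=\frac at\,2^{1+a}e^{-t/2}\le be^{-t/8}.$$
In both cases $t\le8H(u)$. ∎

The variables $G_i,R_i,Y_i$ are nondecreasing functions of $U_i$, so one permutation sorts all three vectors. Lemma 4 and the triangle inequality in $\ell_r$ give
$$\tfrac18\max\{(1+a)T(R),\,T(Y)\}\le T(G)\le8(1+a)T(R)+8T(Y).\tag{7}$$

### 3.3 Binomial estimates

For integers $i\ge0$ we use two standard facts:
$$\mathbb P(\mathrm{Bin}(l,\pi)\ge i)\ge\tfrac12\quad\text{if }i\le l\pi,\tag{8}$$
$$\mathbb P(\mathrm{Bin}(l,\pi)\ge i)\le t^i\,\mathbb P(\mathrm{Bin}(l,\pi')\ge i)\quad\text{if }t\ge1,\ \pi\le t\pi'.\tag{9}$$
The first is the binomial median bound [KB]. The second follows by retaining each success independently with probability $1/t$.

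**Lemma 5.** Let $B$ be a sum of $\nu$ independent $[0,1]$-valued variables, each of mean $b$. Then
$$\mathbb E\,\Phi(1+B)^s\le e^s\Phi(J)^s.$$
If $B\sim\mathrm{Bin}(\nu,b)$ and $j_0=\lfloor J\rfloor-1$, then also $\mathbb P(B\ge j_0)\ge e^{-s}/2$.

*Proof.* The function $\Phi$ is nondecreasing, and $\Phi(tx)\le t^2\Phi(x)$ for $t\ge1$. If $M\ge\nu$, the first claim is trivial. Otherwise $J=1+M$, and
$$\max\{1,(1+B)/J\}\le\max\{1,B/M\}\le e^{B/(2M)}.$$
Therefore
$$\frac{\mathbb E\,\Phi(1+B)^s}{\Phi(J)^s}\le\mathbb Ee^{sB/M}\le\exp\big(\lambda(e^{s/M}-1)\big)=e^s.$$
(The scale $M$ is the one in Ahle's binomial moment bound [A].)

If $j_0\le\lambda$, the second claim follows from (8). Otherwise apply (8) and (9) with $\pi=j_0/\nu$ and $\pi'=b$. This gives $\mathbb P(B\ge j_0)\ge\frac12(\lambda/j_0)^{j_0}$. Since $j_0\le M\le\lambda+s$, we have $j_0\log(j_0/\lambda)\le M\log(1+s/\lambda)=s$. ∎

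### 3.4 Exponential samples

**Lemma 6.** For $k\le l\le n$, we have $\mathbb E[T(Y)^s\mid N=l]\preceq\Phi(l-k+1)^s$.

*Proof.* Let $\eta_1,\dots,\eta_l$ be the nonzero $Y_i$. Put $x=l-k+1$, $c_i=4\log(el/i)$ and
$$\xi=\max_{1\le i\le l}\Big(\sum_{j\le i}\eta_j^*-ic_i\Big)_+.$$
Summing over subsets of $\{1,\dots,l\}$ gives
$$\mathbb Ee^{\xi/2}\le1+\sum_{i=1}^l\binom li2^i\Big(\frac{el}i\Big)^{-2i}\le\sum_{i\ge0}(2/e)^i<4.$$
Hence $\mathbb E\xi^s\le4(2s)^s$.

For $1\le d\le x$ and $i=k+d-1$,
$$\sum_{j=k}^i\eta_j^*\le\frac di\sum_{j\le i}\eta_j^*\le dc_i+\frac di\,\xi\le\sum_{j=k}^ic_j+\frac\xi k\min\{d,k\}.$$
So $(\eta^*_j)_{j=k}^l$ is weakly majorized by the nonincreasing vector $(c_j+\frac\xi k\mathbf 1_{j<2k})_{j=k}^l$. The $\ell_r$ norm is monotone under weak majorization of nonnegative vectors, so
$$T(Y)\le\|(c_j)_{j=k}^l\|_r+\frac\xi k\min\{x,k\}^{1/r}.$$

We have $c_k\le8\log(e+x/k)$. For $r<\infty$ we also have
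$$\frac1x\sum_{j=k}^lc_j^r\le\frac1l\sum_{j=1}^lc_j^r\le4^r\int_0^1\log^r(e/u)\,du\le(8r)^r.$$
Thus $\|(c_j)_{j=k}^l\|_r\le8x^{1/r}\min\{r,\log(e+x/k)\}$. Taking $s$-th moments finishes the proof. ∎

## 4. Proof of Theorem 1

By (4) and (5), it suffices to prove
$$\Pi_k\Phi(J)^s\preceq\mathbb E\,T(G)^s\preceq\Pi_k\Phi(J)^s.\tag{10}$$

### Upper bound

We bound the two terms on the right of (7). Since $W_j\le1$ and $r\ge1$,
$$(1+a)S\le(1+a)\Big(1+\sum_j W_j\Big)^{1/r}\le\Phi\Big(1+\sum_j W_j\Big).$$
By (6) and Lemma 5, $\mathbb E((1+a)T(R))^s\le e^s\Pi_k\Phi(J)^s$.

Next, $T(Y)=0$ unless $N\ge k$, that is, unless $U_k^*>1-b$. On this event $R_k^*\ge1/e$, so its probability is at most $e^s\Pi_k$.

Given $U_k^*=u>1-b$, the variable $N-k$ is binomial with $\nu$ trials and success probability $1-(1-b)/u\le b$. Lemmas 6 and 5 now give
$$\mathbb E\,T(Y)^s\preceq\mathbb E\big[\mathbf 1_{N\ge k}\,\Phi(N-k+1)^s\big]\le e^{2s}\Pi_k\Phi(J)^s.$$

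### Lower bound

Let $B=\#\{j:W_j^a>1-b\}\sim\mathrm{Bin}(\nu,b)$. Each $W_j$ counted by $B$ is at least $1/e$. By (6) and Lemma 5,
$$\Pi_{k+j}\ge\tfrac12e^{-2s}\,\Pi_k\qquad(0\le j\le j_0=\lfloor J\rfloor-1).\tag{11}$$

Put $L=\min\{r,\log(e+J/k)\}$ and
$$A_1=(1+a)J^{1/r},\qquad A_2=\frac sk\min\{J,k\}^{1/r},\qquad A_3=J^{1/r}L.$$
Since $\Phi(J)\le A_1+A_2+A_3$, it suffices to show that $\Pi_kA^s\preceq\mathbb E\,T(G)^s$ for each $A\in\{A_1,A_2,A_3\}$. We use the left side of (7) throughout.

**The term $A_1$.** We have $T(R)\ge\lfloor J\rfloor^{1/r}R^*_{k+j_0}$. Now apply (11).

**The term $A_2$.** If $s\le k$, then $A_2\le A_1$. So assume $s>k$. Put $d=\min\{\lfloor J\rfloor,k\}$ and $i=k+d-1$, so that $i\le2k\le2s$.

For $y\ge0$ we have $1-e^{-ay}\le\min\{1,ay\}\le(1+y)b$. By (9),
$$\mathbb P(R_i^*>e^{-y})=\mathbb P\big(\mathrm{Bin}(n,1-e^{-ay})\ge i\big)\le(1+y)^{2s}\,\mathbb P(N\ge i).$$
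Using $(1+y)^2\le16e^{y/2}$, we obtain
$$\Pi_i=\int_0^\infty se^{-sy}\,\mathbb P(R_i^*>e^{-y})\,dy\le2\cdot16^s\,\mathbb P(N\ge i).$$
Together with (11), this gives $\Pi_k\preceq\mathbb P(N\ge i)$.

Given $N\ge i$, the event $Y_i^*\ge s/k$ has probability at least $e^{-is/k}\ge e^{-2s}$. On that event $T(Y)\ge d^{1/r}s/k\ge A_2/2$. This proves the claim for $A_2$.

**The term $A_3$.** If $L\le10$, then $A_3\le10A_1$. So assume $L>10$. Then $r>10$ and $J/k\ge e^L-e>3$. Since $J\le1+\lambda+s$, either $s\ge J/3$ or $\lambda\ge J/3$.

If $s\ge J/3$, put $y=J/k$. Then
$$A_3\le k^{1/r}\sqrt y\,\log(e+y)\le2k^{1/r}y\le6A_2.$$

If $\lambda\ge J/3$, put $i=\lceil Je^{-L/2}\rceil$. Then
$$2k\le i\le2Je^{-L/2}\le6nb\,e^{-L/2}\le nb\,e^{-L/4}.$$
As $\mathbb P(Y_1>L/4)=be^{-L/4}$, (8) gives $\mathbb P(Y_i^*>L/4)\ge1/2$. On this event, because $L\le r$,
$$T(Y)\ge(i/2)^{1/r}L/4\ge A_3/(8\sqrt e).$$
Since $\Pi_k\le1$, the claim for $A_3$ follows. This proves (10) and Theorem 1. ∎

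## 5. Proof of Theorem 2

By Lemma 4,
$$gT(R)\le T(G)\le g\,h(U_k^*)\,T(R).$$
Weighting the law of $U_k^*$ by $u^{s/a}/\Pi_k$ produces a variable $V\sim\mathrm{Beta}(\nu+1+s/a,\,k)$. Hence (5) and (6) give
$$1\le\frac\sigma{g^s\Lambda P_m(s)\,\mathbb ES^s}\le\mathbb E\,h(V)^s.\tag{12}$$

**Part 1.** The lower bound follows from (12), $S\ge1$ and $g\ge e^{-\gamma}$.

The upper bound comes from the classical stick-breaking representation [P, §3.2]. If $m$ coordinates of $D$ are removed in size-biased order, the remaining mass is $\prod_{j=1}^mB_j$, with independent $B_j\sim\mathrm{Beta}((n-j)a,\,1+a)$. Removing the $m$ largest coordinates leaves no more mass than this, so
$$T(D)\le\sum_{i>m}D_i^*\le\prod_{j=1}^mB_j.$$
Each $B_j$ is stochastically smaller than a $\mathrm{Beta}((n-j)a,1)$ variable, whose $s$-th moment is $(n-j)a/((n-j)a+s)$. Thus $\sigma=\mathbb E\,T(D)^s\le P_m(s)$.

**Part 2.** Put $y=a/(1-u)$. We claim that $h(u)^s\le1+C_sy$.

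Markov's inequality gives $Q(u)\le y$. So if $y\le1+a$, then $h(u)^s\le e^{sy/(1+a)}\le1+e^sy$. If $y>1+a$, then $u>1-b$ and $u^{1/a}\ge1/e$. In this case Lemma 4 gives $h(u)\le C(1+\log y)$. This proves the claim.

The beta integral gives
$$\mathbb E\frac a{1-V}=\frac{na+s}m.$$
Part 2 now follows from (12).

**Part 3.** Here $a\to0$, so $g\to e^{-\gamma}$. By Part 2, it remains to find the limit of $\mathbb ES^s$. If $q=\infty$, then $S=1$.

Let $q<\infty$ and $\vartheta=(1-\kappa)\alpha/r=\lim\nu a/r$. The variables $-a\log W_j$ are standard exponentials. Rényi's representation of their order statistics gives
$$S^r\overset d=1+\sum_{i=1}^\nu\exp\Big(-\frac ra\sum_{l=1}^i\frac{\eta_l}{\nu-l+1}\Big).$$
The right side is at most $1+Z_{\nu a/r}$, and hence eventually at most $1+Z_{\vartheta+1}$. This last variable has all moments, by Minkowski's inequality.

If $\vartheta>0$, then $\nu\to\infty$ and the sum converges termwise to $Z_\vartheta$. If $\vartheta=0$, then $Z_{\nu a/r}\to0$. Dominated convergence gives $\mathbb ES^s=\mathbb E(S^r)^{1/q}\to\mathbb E(1+Z_\vartheta)^{1/q}$. ∎

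Dickman limits for sums of small jumps are classical; see [BM]. The uniform estimate in Part 2 is what transfers such a limit to the exponentially small widths.

## 6. Proof of Theorem 3

### 6.1 The cone measure

Here $\beta=0$ and $a=1/p$. We have $1+\lambda\asymp_pn-m$ and $\log(e+\lambda/k)\asymp_p\log(en/k)$. By (4),
$$P_m(\tau/p)=\frac{\Gamma(n)\,\Gamma(n-m+\tau)}{\Gamma(n+\tau)\,\Gamma(n-m)}\asymp_\tau\Big(\frac{n-m}n\Big)^\tau.$$
So (2) gives
$$\|\sigma_m(\cdot)_q\|_{L_\tau(\mu_p)}\asymp_{p,\tau}\Psi\qquad\text{for every }\tau>0.\tag{13}$$

Now let $k\le n/2$. Put $F=\sigma_m(X)_q^p$ and $\delta=k^{1/r-1}/n$. For $1\le s\le2n$ we have $e^{-p}\le P_m(s)^{1/s}\le1$, $J\asymp_pn$ and $1+na+s\asymp_pn$. Theorem 1 therefore gives constants $c_1,C_1$, depending only on $p$, with
$$c_1(\Psi^p+s\delta)\le\|F\|_{L_s}\le C_1(\Psi^p+s\delta)\qquad(1\le s\le2n).$$
Also $\delta\le1/n\le C_p\Psi^p$.

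Suppose $K\Psi^p\le t^p\le n\delta/K$, where $K$ is large and depends only on $p$. Then both
$$s_1=\frac{t^p}{2eC_1\delta}\qquad\text{and}\qquad s_2=\frac{2t^p}{c_1\delta}$$
lie in $[1,n]$. Moreover $\|F\|_{L_{s_1}}\le t^p/e$ and $\|F\|_{L_{s_2}}\ge2t^p$. The Markov and Paley–Zygmund inequalities give
$$e^{-s_1}\ge\mathbb P(F>t^p)\ge\frac14\left(\frac{\|F\|_{L_{s_2}}}{\|F\|_{L_{2s_2}}}\right)^{2s_2}\ge e^{-C_ps_2}.$$
As $t^p/\delta=nk^{1-p/q}t^p$, these are the stated tail bounds for $\mu_p$.

### 6.2 The surface measure

The density $f=d\varrho_p/d\mu_p$ is proportional to $w(x)=(\sum_i x_i^{2p-2})^{1/2}$. This is proved in [NR] for $p\ge1$ and in [V, §3] for $p<1$.

**Lemma 7.** There is $\varepsilon=\varepsilon_p\in(0,1]$ such that $\int(f^{1+\varepsilon}+f^{-\varepsilon})\,d\mu_p\le C_p$ for all $n$.

*Proof.* Let $\omega_i=G_i^{1/p}$. These variables are independent, with density proportional to $e^{-t^p}$ on $(0,\infty)$. We have $w(\omega)=\|\omega\|_p^{p-1}w(X)$, and the two factors are independent. Hence
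$$f(X)=\frac{\mathbb E[w(\omega)\mid X]}{\mathbb Ew(\omega)}.$$
It suffices to find numbers $d_n$ such that
$$\mathbb E\,(w(\omega)/d_n)^{1+\varepsilon}\le C_p,\qquad\mathbb E\,(w(\omega)/d_n)^{-\varepsilon}\le C_p.\tag{14}$$
Indeed, (14) implies $\mathbb Ew(\omega)\asymp_pd_n$, and the conditional Jensen inequality then proves the lemma.

*Case $p\ge1$.* Take $d_n=\sqrt n$ and $\varepsilon=1/p$. Then $\mathbb Ew(\omega)^2=C_pn$. By convexity,
$$\mathbb E\,(w(\omega)^2/n)^{-\varepsilon/2}\le\mathbb E\,\omega_1^{-\varepsilon(p-1)}<\infty.$$

*Case $p<1$.* Take $\varepsilon=p$ and $d_n^2=\sum_{1\le i\le n/2}(i/n)^{2p-2}$. Then $d_n\ge n^{1-p}$, and
$$\mathbb E\sum_i\omega_i^{2p-2}\mathbf 1_{\omega_i>1/n}\le n+C_p\,n\int_{1/n}^1t^{2p-2}dt\le C_p'd_n^2.$$
Since $(1+\varepsilon)/2\le1$ and $(1-p)(1+\varepsilon)<1$, subadditivity gives
$$\mathbb E\Big(\sum_i\omega_i^{2p-2}\mathbf 1_{\omega_i\le1/n}\Big)^{(1+\varepsilon)/2}\le C_p\,n\int_0^{1/n}t^{-(1-p)(1+\varepsilon)}dt\le C_p'd_n^{1+\varepsilon}.$$
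These two estimates prove the first bound in (14).

For $i\le n/2$, put $\zeta_i=(n/i)\,\omega^*_{n-i+1}$. Apply (10) with $r=\infty$, $s=a=1/p$ and $k=n-i+1$. Here $\Pi_k=i/(n+1)$ and $\Phi(J)\le C_p$, so $\mathbb E\zeta_i\le C_p$.

The weights $\pi_i=(i/n)^{2p-2}/d_n^2$, $i\le n/2$, sum to one. By convexity,
$$(w(\omega)/d_n)^2\ge\sum_i\pi_i\zeta_i^{2p-2}\ge\Big(\sum_i\pi_i\zeta_i\Big)^{2p-2}.$$
Hence $\mathbb E(w(\omega)/d_n)^{-1/(1-p)}\le C_p$. As $\varepsilon\le1/(1-p)$, the second bound in (14) follows. ∎

Put $v=(1+\varepsilon)/\varepsilon$. By Lemma 7 and Hölder's inequality, every measurable $\varphi\ge0$ satisfies
$$\int\varphi\,d\varrho_p\le C_p\|\varphi\|_{L_v(\mu_p)},\qquad\int\varphi\,d\mu_p\le C_p\|\varphi\|_{L_v(\varrho_p)}.$$
Apply the first inequality to $\sigma_m(\cdot)_q$ and the second to $\sigma_m(\cdot)_q^{1/v}$. By (13), this gives $\sigma_m^{p,q}(\varrho_p)\asymp_p\Psi$.

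Applying both inequalities to the indicator of $\{\sigma_m(x)_q>t\}$ transfers the tail bounds to $\varrho_p$. The constant prefactors are absorbed into the exponents by enlarging $K$, because $t^p/\delta\ge K/C_p$. This proves Theorem 3. ∎
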